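\documentclass[a4paper,10pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}

\title{Orienting triangulations one disk at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Albar, Gon\c{c}alves and Knauer, conjectured by Bar\'at and Thomassen: every triangulation of a surface of Euler genus at least two can be oriented so that all outdegrees are positive multiples of three. The same proof gives an orientation without sinks for any prescribed outdegrees modulo three that have the right sum.
\end{abstract}

\section{Introduction}

For background on embedded graphs we refer to~\cite{MT}. Surfaces are compact, connected and without boundary, and need not be orientable. A \emph{triangulation} is a simple graph embedded in a surface so that each face is an open disk bounded by three edges. If it has $n$ vertices, $m$ edges and $f$ faces, then the surface has \emph{Euler genus} $k=2-n+m-f$. Since $3f=2m$, we have $m=3n-6+3k$. The following statement was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Albar, Gon\c{c}alves and Knauer~\cite{AGK}.

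\begin{theorem}\label{thm:main}
Every triangulation of a surface of Euler genus $k\ge 2$ has an orientation in which all outdegrees are positive multiples of $3$.
\end{theorem}

The bound on $k$ is necessary, because such an orientation needs $3n$ edges. Bar\'at and Thomassen settled the case $k=2$. For larger $k$ they obtained outdegrees divisible by $3$, but could not exclude \emph{sinks}, that is, vertices of outdegree $0$.

Their question came from edge decompositions: the theorem says that the edges split into claws with a claw centered at each vertex. It is also related to Schnyder woods~\cite{Sch}, which give outdegree $3$ to the inner vertices of a planar triangulation. The generalization of Schnyder woods studied in~\cite{GKL} calls for orientations as in Theorem~\ref{thm:main}.

It is convenient to allow other residues than $0$, as in the theory of group connectivity~\cite{JLPT}. A \emph{prescription} on a multigraph $G$ is a function $r\colon V(G)\to\Z_3$ whose values sum to $|E(G)|$ modulo $3$. An orientation \emph{realizes} $r$ if each vertex $v$ has outdegree $r(v)$ modulo $3$. We prove the following.

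\begin{theorem}\label{thm:strong}
On a triangulation of a surface of Euler genus $k\ge 2$, every prescription is realized by an orientation without sinks.
\end{theorem}

As $3$ divides $m$, the zero function is a prescription, and Theorem~\ref{thm:main} follows.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{AGK}. It reduces a minimal counterexample by means of Schnyder woods and finds a strip of triangles that closes up along a non-contractible cycle. It then explores the rest of the surface vertex by vertex, maintaining six invariants through a case analysis of requests placed on boundary angles. A recent general result of Jafari~\cite{Jaf} is also related. It implies that all prescriptions on a connected graph have strongly connected realizations if and only if every partition of the vertices into $s\ge2$ parts has more than $3(s-1)$ crossing edges. This condition fails for any triangulation with a vertex of degree $3$, and we make no use of it.

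Several of our tools come from earlier work. Correcting the residue of a vertex with two of its edges goes back to~\cite{BT}. From~\cite{AGK} we take the use of separate edges to prevent sinks, the use of a reversible path as an extra edge, and the final step on a triangle in Lemma~\ref{lem:double}. Removing chordless boundary vertices from a disk is the canonical ordering of de Fraysseix, Pach and Pollack~\cite{FPP}. The simplification comes from the choice of disks. The proof in~\cite{AGK} starts from a maximal \emph{induced} disk and shrinks it. We take a disk that is maximal without being required to be induced, and keep all of it. The edges left outside then form a connected graph on its boundary, and this replaces the reductions, the strip and the exploration. Beyond Euler's formula and elementary plane topology, no outside result is needed.

\section{Preliminaries}

From now on $T$ is a triangulation with $n$ vertices and $m$ edges of a surface of Euler genus at least $2$, so that $m\ge 3n$. Each edge lies on two faces, and the dual graph is connected. We write $T[X]$ for the subgraph induced by a vertex set $X$.

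A \emph{disk} $D$ is a set of faces of $T$, taken with their edges and vertices, whose union is homeomorphic to a closed disk. We also view $D$ as a plane graph, which need not be an induced subgraph of $T$. Its boundary $\partial D$ is a cycle. The vertices and edges of $D$ that are not on $\partial D$ are \emph{inner}. Every face of $T$ incident to an inner vertex or an inner edge belongs to $D$. If $\partial D$ has length $\ell$, then Euler's formula gives
\begin{equation}\label{eq:euler}
|E(D)|=3|V(D)|-3-\ell .
\end{equation}

A \emph{chord} of $D$ is an inner edge with both ends on $\partial D$. A vertex $y$ of $\partial D$ is \emph{removable} if it is incident to no chord. In that case the neighbors of $y$ in $D$ form a path whose interior vertices are inner. If $D$ has more than one face, then deleting $y$ with its edges and faces leaves a disk $D-y$, in whose boundary this path replaces the two boundary edges at $y$. Thus each inner vertex of $D$ is either inner in $D-y$ or joined to $y$ by an inner edge. Removable vertices are found by the following standard argument.

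\begin{lemma}\label{lem:removable}
Let $P$ be a path in $\partial D$ of length at least two whose ends are adjacent in $D$. Then $P$ has a subpath $Q$ of length at least two whose ends are adjacent in $D$ and whose interior vertices are all removable.
\end{lemma}
\begin{proof}
Let $Q$ be a shortest subpath of length at least two with ends adjacent in $D$. Suppose that there is a chord $yw$ with $y$ in the interior of $Q$. The edge joining the ends of $Q$ either completes $Q$ to $\partial D$, or is a chord, which $yw$ cannot cross. In both cases $w$ lies on $Q$. The subpath between $y$ and $w$ then contradicts the choice of $Q$.\hfill\qed
\end{proof}

We will orient graphs in stages. Given a function $r$ from the vertices to $\Z_3$, the \emph{demand} of a vertex $v$ is $r(v)$ minus the number of edges directed out of $v$ so far, taken modulo $3$. If $r$ is a prescription, then at every stage
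\begin{equation}\label{eq:sum}
\text{the sum of the demands}\;\equiv\;\text{the number of undirected edges}\pmod 3 .
\end{equation}
We use two operations.
\begin{itemize}
\item[-] To \emph{peel} a removable vertex $y$ of a disk, direct the inner edges at $y$ towards $y$, and direct the two boundary edges at $y$ so that the demand of $y$ becomes $0$. This is possible because we can let none, one or both of them leave $y$.
\item[-] To \emph{drain} a graph towards a vertex set $S$, direct each edge towards the end that is closer to $S$, breaking ties arbitrarily. Every vertex outside $S$ that has a path to $S$ gets an outgoing edge.
\end{itemize}

\section{Proof of Theorem~\ref{thm:strong}}

\subsection{Outline}

Call a set $X\subseteq V(T)$ \emph{flexible} if it contains the three vertices of some face, and every prescription on $T[X]$ is realized by an orientation of $T[X]$ without sinks. We prove two statements.
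\begin{itemize}
\item[(A)] The vertex set of an inclusion-maximal disk is flexible.
\item[(B)] Every flexible set other than $V(T)$ is contained in a larger flexible set.
\end{itemize}
Together they show that $V(T)$ is flexible, which is Theorem~\ref{thm:strong}.

Each statement is proved with a single disk $D$. The edges of $D$ correct the residues and keep its inner vertices from being sinks. A graph $H$, made of edges outside $D$, supplies outgoing edges on $\partial D$. Section~\ref{sub:max} shows that maximality provides enough such edges, and Section~\ref{sub:disk} orients $D$. Statements (A) and (B) are deduced in Sections~\ref{sub:first} and~\ref{sub:next}.

\subsection{Existence of $H$}\label{sub:max}

For $X\subseteq V(T)$, say that a disk is \emph{$X$-maximal} if it is not contained in a larger disk having the same vertices in $X$. For $X=\emptyset$ this is maximality under inclusion.

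\begin{lemma}\label{lem:max}
Let $D$ be an $X$-maximal disk, let $ab$ be an edge of $\partial D$, and let $abc$ be the face at $ab$ that is not in $D$. Then $c\in X\cup V(\partial D)$, and neither $ac$ nor $bc$ is an edge of $D$.
\end{lemma}
\begin{proof}
No vertex or edge of the face $abc$ is inner in $D$. If $c\notin X\cup V(D)$, then the face meets $D$ exactly in the edge $ab$. If exactly one of $ac$ and $bc$ is in $D$, then the face meets $D$ exactly in a boundary path of length two, and it has no vertex outside $D$. In either case, adding the face gives a larger disk with the same vertices in $X$, a contradiction. If both $ac$ and $bc$ are in $D$, then $\partial D$ is the triangle $abc$. The face and $D$ then make up a sphere, which must be the whole surface, again a contradiction.\hfill\qed
\end{proof}

\begin{lemma}\label{lem:H}
Let $D$ be an inclusion-maximal disk. Let $H$ be the graph on $V(\partial D)$ formed by the edges of $T[V(D)]$ that are not in $D$. Then $H$ is connected and has more edges than vertices.
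\end{lemma}
\begin{proof}
Let $\ell$ be the length of $\partial D$. By Lemma~\ref{lem:max} with $X=\emptyset$, each edge of $\partial D$ lies on a face whose other two edges are in $H$. So consecutive vertices of $\partial D$ have a common neighbor in $H$, and $H$ is connected.

These $\ell$ faces are distinct, since each has only one edge in $D$. Each of them has two edges in $H$, and each edge lies on at most two of them. Hence $|E(H)|\ge\ell$. Suppose that equality holds, so that every edge of $H$ lies on two of them. Then these faces and the faces of $D$ form a set that is closed under adjacency in the dual graph, so they are all the faces of $T$. Thus $V(T)=V(D)$, and~\eqref{eq:euler} gives $m=(3n-3-\ell)+\ell=3n-3$. This contradicts $m\ge3n$.\hfill\qed
\end{proof}

\subsection{Orienting $D$}\label{sub:disk}

Peeling alone takes care of all but two vertices of a disk.

\begin{lemma}\label{lem:peel}
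Let $D$ be a disk, let $pq$ be an edge of $D$ with both ends on $\partial D$, and let $r\colon V(D)\to\Z_3$ be any function. The edges of $D$ other than $pq$ can be directed so that all vertices except possibly $p$ and $q$ have demand $0$, and no inner vertex is a sink.
\end{lemma}
\begin{proof}
We use induction on $|V(D)|$. One of the two paths from $p$ to $q$ in $\partial D$ has length at least two, so Lemma~\ref{lem:removable} gives a removable vertex $y\notin\{p,q\}$. Peel $y$. If $D$ is a single face, we are done. Otherwise apply the induction hypothesis to $D-y$ and the current demands. An inner vertex of $D$ is either inner in $D-y$ or has an edge directed towards $y$, so it is not a sink.\hfill\qed
\end{proof}

With two extra edges, all residues can be corrected. The extra edges are abstract and are not drawn on the surface.

\begin{lemma}\label{lem:double}
Let $D$ be a disk and let $x,u$ be distinct vertices of $\partial D$. Let $D^+$ be the multigraph obtained from $D$ by adding two new edges between $x$ and $u$. Every prescription on $D^+$ is realized by an orientation in which neither $x$ nor any inner vertex of $D$ is a sink.
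\end{lemma}
\begin{proof}
We use induction on $|V(D)|$. Let $p$ and $q$ be the neighbors of $x$ on $\partial D$.

\smallskip\noindent
{\bf 1) The vertices $p$ and $q$ are not adjacent in $D$.}
Then $D$ has more than one face. Delete from $\partial D$ an edge incident to $u$, and apply Lemma~\ref{lem:removable} to the resulting path. The subpath $Q$ that we obtain does not have $u$ in its interior. It is not $(p,x,q)$, since its ends are adjacent. So there is a removable vertex $y\notin\{x,u\}$. Peel $y$. By~\eqref{eq:sum} the current demands form a prescription on $(D-y)^+$, to which we apply the induction hypothesis. The inner vertices of $D$ that are not inner in $D-y$ have an edge directed towards $y$.

\smallskip\noindent
{\bf 2) The vertices $p$ and $q$ are adjacent in $D$.}
Either $\partial D$ is a triangle, or $pq$ is a chord separating $x$ from the other boundary vertices. In both cases $x$ is removable. Direct the inner edges at $x$ towards $x$, and direct the two new edges so that the demand of $x$ becomes $1$. Unless $D$ is a single face, apply Lemma~\ref{lem:peel} to $D-x$, the edge $pq$ and the current demands. Now no inner vertex of $D$ is a sink, all vertices other than $x,p,q$ have demand $0$, and only the triangle $xpq$ is undirected.

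We make $(p,x,q)$ a directed path, in one of the two directions. Either way $x$ gets exactly one more outgoing edge, so it has demand $0$ and is not a sink. By choosing the directions of this path and of the edge $pq$, we can give $p$ zero, one or two more outgoing edges. Choose them so that $p$ has demand $0$. By~\eqref{eq:sum}, so does $q$.\hfill\qed
\end{proof}

\subsection{Orienting $D$ and $H$}\label{sub:first}

We prove (A). Let $D$ be an inclusion-maximal disk, let $H$ be as in Lemma~\ref{lem:H}, and let $r$ be a prescription on $T[V(D)]$. The edges of $T[V(D)]$ are those of $D$ and those of $H$. Since $H$ has more edges than vertices, it contains a cycle $Z$, which will play the role of the two new edges of Lemma~\ref{lem:double}.

We first direct the other edges of $H$. Contract the edges of $Z$ to a single vertex, keeping loops and parallel edges. By Lemma~\ref{lem:H}, the resulting multigraph is connected and has at least as many edges as vertices. So it contains a cycle, possibly of length one or two. Direct this cycle cyclically and drain the remaining edges towards it, so that there is no sink. Back in $H$, we have directed the edges outside $Z$ so that every vertex not on $Z$ has an outgoing edge, and so does some vertex $u$ on $Z$.

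Let $x$ be any other vertex of $Z$, and form $D^+$ with respect to $x$ and $u$. Obtain $r'$ from the current demands by subtracting $1$ at each vertex of $Z$ other than $x$ and $u$. By~\eqref{eq:sum}, the values of $r'$ sum to
\[
|E(D)|+|E(Z)|-\bigl(|V(Z)|-2\bigr)=|E(D^+)|
\]
modulo $3$. Hence $r'$ is a prescription on $D^+$, and we realize it by Lemma~\ref{lem:double}. The cycle $Z$ consists of two paths between $x$ and $u$. Replace each new edge by one of these paths, directed the same way. This preserves the outdegrees of $x$ and $u$, and gives each other vertex of $Z$ exactly one more outgoing edge. So we have realized $r$.

There is no sink. Indeed, Lemma~\ref{lem:double} covers $x$ and the inner vertices of $D$, the two paths cover the vertices of $Z$ other than $x$ and $u$, and the edges of $H$ outside $Z$ cover $u$ and the rest of $\partial D$. As $D$ contains a face, $V(D)$ is flexible.

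\subsection{Orienting the rest of $T$}\label{sub:next}

We prove (B). Let $X\ne V(T)$ be flexible. Some face has all its vertices in $X$ and some face does not. As the dual graph is connected, there are adjacent faces $abc$ and $abw$ with $a,b,c\in X$ and $w\notin X$. Extend the face $abw$ to an $X$-maximal disk $D$ with $V(D)\cap X=\{a,b\}$. The face $abc$ is not in $D$, so $ab$ lies on $\partial D$. We show that the larger set $X'=X\cup V(D)$ is flexible.

Let $r$ be a prescription on $T[X']$. The edges of $T[X']$ fall into three classes: those of $T[X]$, those of $D$ other than $ab$, and the remaining ones, which form a graph $H$ on $X'$. By Lemma~\ref{lem:max}, consecutive vertices of $\partial D$ are joined by a path in $T[X']$ that uses no edge of $D$. So every vertex of $\partial D$ has such a path to $a$. Up to its first vertex in $X$, this path lies in $H$.

Drain $H$ towards $X$. This gives an outgoing edge to every vertex of $\partial D$ other than $a$ and $b$. Next apply Lemma~\ref{lem:peel} to $D$, the edge $ab$ and the current demands. Now every vertex of $X'\setminus X$ has demand $0$ and is not a sink, and the undirected edges are exactly those of $T[X]$. By~\eqref{eq:sum}, the demands on $X$ form a prescription on $T[X]$. Since $X$ is flexible, we can realize it without sinks. Thus $X'$ is flexible. This proves (B), and with it Theorems~\ref{thm:strong} and~\ref{thm:main}.\hfill\qed

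\begin{thebibliography}{9}

\bibitem{AGK}
B.~Albar, D.~Gon\c{c}alves, and K.~Knauer,
\emph{Orienting triangulations},
J. Graph Theory, 83 (2016), pp.~392--405. Our description of the proof follows arXiv:1412.4979.

\bibitem{BT}
J.~Bar\'at and C.~Thomassen,
\emph{Claw-decompositions and Tutte-orientations},
J. Graph Theory, 52 (2006), pp.~135--146.

\bibitem{FPP}
H.~de Fraysseix, J.~Pach, and R.~Pollack,
\emph{How to draw a planar graph on a grid},
Combinatorica, 10 (1990), pp.~41--51.

\bibitem{GKL}
D.~Gon\c{c}alves, K.~Knauer, and B.~L\'ev\^eque,
\emph{On the structure of Schnyder woods on orientable surfaces},
J. Comput. Geom., 10 (2019), pp.~127--164.

\bibitem{JLPT}
F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi,
\emph{Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties},
J. Combin. Theory Ser. B, 56 (1992), pp.~165--182.

\bibitem{Jaf}
A.~Jafari,
\emph{The modular Nash--Williams theorem},
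arXiv:2610.07034, 2026.

\bibitem{MT}
B.~Mohar and C.~Thomassen,
\emph{Graphs on Surfaces},
Johns Hopkins University Press, 2001.

\bibitem{Sch}
W.~Schnyder,
\emph{Planar graphs and poset dimension},
Order, 5 (1989), pp.~323--343.

\end{thebibliography}

\end{document}
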